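\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Heavy Traffic Joint Queue Length Distribution of the\\ Input-Queued Switch: A Short Unconditional Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an $n\times n$ input-queued switch in which every port is saturated and all arrival variances are equal. Jhunjhunwala and Maguluri showed that, in heavy traffic, the scaled steady-state queue length vector converges to an explicit function of $2n$ independent exponential random variables. Their proof assumes a conjecture on the uniqueness of the solution of a functional equation. We give a short proof of the same limit theorem that needs no conjecture. It applies to every scheduling algorithm that achieves state space collapse, including MaxWeight. The proof couples a block of time slots of the switch with one step of a Metropolis walk whose stationary law is the claimed limit. Its main tools are the central limit theorem and a second-order Taylor expansion.
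\end{abstract}

\section{Introduction}

The stationary law of a queueing network is rarely explicit, but it often simplifies when the load $1-\epsilon$ approaches one. For a single server, $\epsilon$ times the queue length becomes exponential \cite{Kingman}. Networks with one bottleneck, which are said to satisfy Complete Resource Pooling (CRP), behave in the same way: their queue length vector stays near a line \cite{Stolyar,ES}.

The input-queued switch with all ports saturated is a standard example in which CRP fails. Under MaxWeight scheduling its $n^2$ queue lengths stay near a cone of dimension $2n-1$ \cite{MS}. This property is called State Space Collapse (SSC). It remains to determine how the scaled queue lengths are distributed inside the cone.

\subsection{Main Contribution}

For equal arrival variances $\sigma^2$, the main theorem of Jhunjhunwala and Maguluri \cite[Theorem~4]{JM} gives the answer
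\[
\epsilon q_{i+n(j-1)}\ \stackrel{d}{\to}\ \Upsilon_i+\Upsilon_{n+j}-2\min_{1\le l\le 2n}\Upsilon_l
\qquad\text{jointly in } i,j,
\]
where the $\Upsilon_l$ are independent exponentials with mean $\sigma^2/2$. Their proof derives a functional equation in $2n-1$ complex variables, linking the limiting Laplace transform to $n^2$ unknown boundary transforms. It then checks that the proposed law gives a solution, and assumes that there is no other \cite[Conjecture~1]{JM}.

We prove the theorem without that assumption (Theorem~\ref{thm:main}). The proof consists of three elementary lemmas and one drift computation. It uses no transforms, no boundary measures and no diffusion process, and it invokes no result of \cite{JM}. It also needs only a second moment form of SSC, where \cite{JM} assumes an exponential moment.

\subsection{Outline of the method}

The proposed limit has an exponential density on the cone. It is therefore exactly stationary for a Gaussian random walk with drift that rejects every step leaving the cone. Over a long block of time slots, the switch makes almost the same Gaussian step, with unused service playing the role of rejection.

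We couple the two stationary laws as closely as possible and let each system take one step. The boundary corrections do not push the systems apart, up to a negligible error, because the cone is convex. If the systems were a positive distance apart, giving them mirror-image noise would produce a strictly better coupling of the same two laws. Hence they are asymptotically equal.

\subsection{Related Work}

Maguluri and Srikant \cite{MS} proved SSC for MaxWeight and found the limiting mean total queue length by the drift method of \cite{ES}. Our bounds on unused service follow that method. Polynomial drift equations alone do not determine the joint law \cite{HM22}. The transform method of \cite{HM20} was extended to the switch in \cite{JM}, which is the closest earlier work. The formula for the limit and the memoryless decomposition used in Lemma~\ref{lem:law} are taken from there. The 2026 tutorial \cite{VJHM} still presents the formula as conjectural, and we know of no earlier unconditional proof.

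Kang and Williams \cite{KW} proved a process-level diffusion limit for the switch under MaxWeight. The limit is a reflected Brownian motion in a cone with $n^2$ faces. Exponential stationary laws of reflected Brownian motions are studied in \cite{HW}, and characterizations of stationary laws in \cite{KR} and, for the orthant, in \cite{LZ}. One could approach the theorem through this theory, at the cost of constructing the diffusion and justifying the passage to its stationary law. Our proof avoids both tasks.

The devices we combine are known. The rejection walk is a Metropolis chain \cite{Met}. The monotonicity of normal reflection in a convex set goes back to Tanaka \cite{Tanaka}. Mirror coupling is due to Lindvall and Rogers \cite{LR}; see \cite{Wang} for its use with reflecting boundaries and \cite{Eberle} for its use with concave transport costs. Stationary laws have been compared through blockwise Gaussian coupling in stochastic approximation \cite{ZX}. Our contribution is to apply these ideas directly to the stationary switch, over a single block.

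\subsection{Basic Notations}

We write $\ip{\cdot}{\cdot}$, $|\cdot|$ and $\dist$ for the Euclidean inner product, norm and distance. For a random vector $V$, let $\|V\|_2=(\EE|V|^2)^{1/2}$. The all-ones vector is $\one$, and $1\{\cdot\}$ is an indicator. Vectors in $\RR^{n^2}$ are also viewed as $n\times n$ matrices, with entry $(i,j)$ in position $k=i+n(j-1)$. Limits are taken along an arbitrary sequence $\epsilon\to0$, with $n$ fixed. Dependence on $\epsilon$ is not displayed.

\section{Input-queued switch}

\subsection{Input-queued switch model}\label{sec:model}

Time is slotted, and there is one queue for each input-output pair. The arrival vectors $a(t)\in\mathbb Z_+^{n^2}$ are i.i.d.\ over time. Their entries are independent and bounded by a constant $a_{\max}$ that does not depend on $\epsilon$. Their mean is $\lambda=(1-\epsilon)\nu$, where $\nu$ is a doubly stochastic matrix with positive entries.

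In slot $t$, the scheduling algorithm selects a permutation matrix $s(t)$, and
\[
q(t+1)=[q(t)+a(t)-s(t)]^+=q(t)+a(t)-s(t)+u(t).
\]
The unused service $u_k(t)$ is $0$ or $1$, and it equals $1$ only if $q_k(t)=0$. MaxWeight selects a schedule maximizing $\ip{q(t)}{s(t)}$.

We consider the switch in steady state. Thus every $q(t)$ has the law of $q:=q(0)$, and the arrivals $(a(t))_{t\ge0}$ are independent of $q$.

The \emph{symmetric variance condition} is that $\operatorname{Var}a_k(t)\to\sigma^2>0$ for every $k$. It includes the setting of \cite{JM}, where all the variances equal $\sigma^2$. There $\sigma>0$ is automatic, since $a_k(t)$ is an integer with mean in $(0,1)$.

\subsection{State space collapse}

Define $B:\RR^{2n}\to\RR^{n^2}$ by $(Bw)_{i+n(j-1)}=w_i+w_{n+j}$. Its kernel is spanned by $(\one_n,-\one_n)$. Let
\[
\cS=B\,\RR^{2n},\qquad \cK=B\,\RR_+^{2n},\qquad d=\dim\cS=2n-1,\qquad b=\tfrac1n\one_{n^2}\in\cK,
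\]
and let $P$ be the orthogonal projection onto $\cS$. The set $\cK$ is a closed convex cone of nonnegative vectors. A matrix is orthogonal to $\cS$ exactly when its row and column sums vanish. Hence
\begin{equation}\label{eq:proj}
Ps(t)=P\nu=b .
\end{equation}

\begin{definition}[State Space Collapse]\label{def:ssc}
A scheduling algorithm achieves SSC if the switch has a steady state for all small $\epsilon$, and $\|\dist(q,\cK)\|_2=O(1)$.
\end{definition}

Definition~2 of \cite{JM} asks for a uniformly bounded exponential moment of $\dist(q,\cK)$, so it implies Definition~\ref{def:ssc}.

\subsection{Results for the input-queued switch}

Let $\Upsilon=(\Upsilon_1,\dots,\Upsilon_{2n})$ have independent exponential entries with mean $\sigma^2/2$. Put $\tilde\Upsilon=\min_l\Upsilon_l$ and
\[
Y=B(\Upsilon-\tilde\Upsilon\one_{2n}).
\]

\begin{theorem}[Limiting distribution]\label{thm:main}
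Suppose that the switch of Section~\ref{sec:model} satisfies the symmetric variance condition and that its scheduling algorithm achieves SSC. Then $\epsilon q\stackrel{d}{\to}Y$ as $\epsilon\to0$.
\end{theorem}

Under MaxWeight the switch is positive recurrent, and each moment of $\dist(q,\cK)$ is bounded uniformly for small $\epsilon$ \cite[Proposition~2]{MS}. This gives the following special case.

\begin{corollary}
Under MaxWeight scheduling and the symmetric variance condition, $\epsilon q\stackrel{d}{\to}Y$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Essential Lemmas}

The three lemmas below are proved in Appendix~\ref{app}. Let $\gamma$ be the centered Gaussian law on $\cS$ with variance $\sigma^2$ in every direction.

\begin{lemma}[The limit law]\label{lem:law}
With respect to Lebesgue measure on $\cS$, the vector $Y$ has density proportional to $e^{-2\ip{b}{y}/\sigma^2}1\{y\in\cK\}$. Moreover, $2\EE\ip{b}{Y}=d\sigma^2$.
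\end{lemma}

We next define a step that preserves this law. For $h>0$ and $G\sim\gamma$ independent of $Y$, propose the move $\Delta=hG-h^2b$, and cancel it if it leaves the cone:
\begin{equation}\label{eq:Ystep}
Y^+=Y+hG-h^2b+Q,\qquad Q=-\Delta\,1\{Y+\Delta\notin\cK\}.
\end{equation}
For $y\in\cK$, let $r(y)=-\EE[\Delta\,1\{y+\Delta\notin\cK\}]$, so that $r(Y)=\EE[Q\mid Y]$.

\begin{lemma}[One Metropolis step]\label{lem:met}
The step \eqref{eq:Ystep} has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $Y^+$ has the same law as $Y$.
\item $\ip{x}{r(y)}\ge0$ for all $x,y\in\cK$.
\item As $h\to0$, we have $\|Q\|_2=o(h)$ and $\EE\ip{Y}{r(Y)}=o(h^2)$.
\end{enumerate}
\end{lemma}

The switch makes a step of the same form over $T$ slots. Take
\[
T=\lceil\epsilon^{-1/2}\rceil,\qquad h=\epsilon\sqrt T,
\]
so that $h\to0$ and $\epsilon=o(h)$. Define $X=\epsilon Pq$, $X^+=\epsilon Pq(T)$ and
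\[
W=\frac1{\sqrt T}\sum_{t=0}^{T-1}P(a(t)-\lambda),\qquad U=\sum_{t=0}^{T-1}u(t),\qquad R=\epsilon PU .
\]
By \eqref{eq:proj}, $P(\lambda-s(t))=-\epsilon b$ for every schedule. Therefore
\begin{equation}\label{eq:Xstep}
X^+=X+hW-h^2b+R .
\end{equation}
Here $X^+$ has the same law as $X$, and $W$ is centered and independent of $X$.

\begin{lemma}[One block of the switch]\label{lem:switch}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item $W$ can be coupled with some $Z\sim\gamma$ so that $\|W-Z\|_2\to0$.
\item $\ip{y}{R}\ge0$ for all $y\in\cK$.
\item $\|R\|_2=o(h)$, $\|\dist(X,\cK)\|_2=o(h)$ and $\EE|\ip{X}{R}|=o(h^2)$.
\item $\EE|X|=O(1)$.
\end{enumerate}
\end{lemma}

Parts (b) and (c) of the last two lemmas say the same thing about the corrections $R$ and $r(Y)$. Each is small, has a nonnegative inner product with the cone, and is nearly orthogonal to the current state.

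\subsection{Comparison of the two steps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta>0$, and use the test function $g(z)=e^{-|z|^2/(2\delta^2)}$ on $\cS$. Implied constants may depend on $\delta$.

\medskip\noindent\textbf{Step 1:} [Mirror coupling]
Couple $X$ and $Y$ so that $\EE g(X-Y)$ is within $h^3$ of its supremum over all couplings. Couple $W$ and $Z$ as in Lemma~\ref{lem:switch}(a). To realize both couplings alongside the switch, draw $Y$ given $X$, and $Z$ given $W$, using independent auxiliary randomness. Then $(W,Z)$ is independent of $(X,Y)$.

Put $D=X-Y$. Let $v=D/|D|$ if $|D|>\delta$, and $v=0$ otherwise. Set
\[
G=Z-2\ip{v}{Z}v .
\]
Given $(X,Y)$, the vector $G$ is an orthogonal image of $Z$. So $G$ has law $\gamma$ and is independent of $(X,Y)$. Use this $G$ in \eqref{eq:Ystep}, and put $D^+=X^+-Y^+$. By Lemma~\ref{lem:met}(a), $(X^+,Y^+)$ is another coupling of the same two laws. Hence
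\begin{equation}\label{eq:opt}
\EE g(D^+)-\EE g(D)\le h^3 .
\end{equation}

\medskip\noindent\textbf{Step 2:} [Second order approximation]
Subtracting \eqref{eq:Ystep} from \eqref{eq:Xstep} gives
\[
D^+-D=h(W-G)+R-Q=A+F,
\]
where $A=2h\ip{v}{Z}v$ and $F=h(W-Z)+R-Q$. Lemmas~\ref{lem:met}(c) and~\ref{lem:switch}(a),(c) give $\|F\|_2=o(h)$. The first three derivatives of $g$ are bounded, so
\[
g(D^+)-g(D)=\ip{\nabla g(D)}{D^+-D}+\tfrac12\ip{A}{\nabla^2g(D)A}+O\big(|A|^3+|A||F|+|F|^2\big).
\]
The remainder has mean $o(h^2)$. Given $(X,Y)$, both $W$ and $G$ are centered, and $Q$ has mean $r(Y)$. The second derivative of $g$ at $D$ in the radial direction is $\delta^{-4}(|D|^2-\delta^2)g(D)$, and $\nabla g(D)=-\delta^{-2}g(D)D$. Taking expectations and using \eqref{eq:opt}, we obtain
\begin{equation}\label{eq:drift}
\frac{2\sigma^2h^2}{\delta^4}\,\EE\big[(|D|^2-\delta^2)^+g(D)\big]
\le\frac1{\delta^2}\,\EE\big[g(D)\ip{D}{R-r(Y)}\big]+o(h^2).
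\end{equation}

\medskip\noindent\textbf{Step 3:} [Boundary terms]
Lemma~\ref{lem:switch}(b) gives $\ip{Y}{R}\ge0$. Lemma~\ref{lem:met}(b), applied to the point of $\cK$ nearest to $X$, gives $-\ip{X}{r(Y)}\le\dist(X,\cK)\,|r(Y)|$. Therefore
\[
\ip{X-Y}{R-r(Y)}\le|\ip{X}{R}|+\dist(X,\cK)\,|r(Y)|+\ip{Y}{r(Y)} .
\]
All three terms on the right are nonnegative. Each has mean $o(h^2)$, by part (c) of Lemmas~\ref{lem:met} and~\ref{lem:switch}. For the middle term, use Cauchy--Schwarz and $\|r(Y)\|_2\le\|Q\|_2$. Since $0<g\le1$, inequality \eqref{eq:drift} now yields
\begin{equation}\label{eq:zero}
\EE\big[(|D|^2-\delta^2)^+g(D)\big]\to0 .
\end{equation}

\medskip\noindent\textbf{Step 4:} [Convergence in distribution]
For each $M$, the integrand in \eqref{eq:zero} has a positive lower bound on $\{2\delta\le|D|\le M\}$. Also $\EE|D|=O(1)$ by Lemma~\ref{lem:switch}(d). Thus $\mathbb P(|D|\ge2\delta)\to0$. By SSC, $|\epsilon q-X|\le\epsilon\dist(q,\cK)\to0$ in probability. So every bounded $1$-Lipschitz function $\phi$ satisfies
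\[
\limsup_{\epsilon\to0}|\EE\phi(\epsilon q)-\EE\phi(Y)|\le2\delta .
\]
Since $\delta$ was arbitrary, $\epsilon q\stackrel{d}{\to}Y$.
\end{proof}

\section{Discussion \& Future work}

The scheduling algorithm enters the proof only through stationarity, identity \eqref{eq:proj} and SSC. In particular, it may use memory or randomization.

\subsection{The uniqueness conjecture}
Theorem~\ref{thm:main} makes Conjecture~1 of \cite{JM} unnecessary for the limit theorem, but does not prove it. That conjecture concerns bounded holomorphic solutions, which need not be transforms of measures. It also needs side conditions, since the equation is linear and homogeneous in the unknown functions.

\subsection{Unequal variances}
Equal variances make the projected noise isotropic, so that it can be matched with the noise of the Metropolis walk. For general variances we have no comparison walk with an explicit stationary law. We do not treat that case, nor the separate results of \cite{JM} on the three-queue system and the $\mathcal N$-system.

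\appendix
\section{Proofs of the Essential Lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:law}}

Let $w=\Upsilon-\tilde\Upsilon\one$. Condition on the event $\tilde\Upsilon=\Upsilon_l$, which has probability $1/(2n)$. Then $w_l=0$, and by the memoryless property the other $d$ entries are independent exponentials with mean $\sigma^2/2$. Since $\ip{b}{Bw}=\sum_m w_m$, this gives $2\EE\ip{b}{Y}=d\sigma^2$.

The map $B$ is a linear bijection from $\{w:w_l=0\}$ onto $\cS$. Its Jacobian does not depend on $l$, because row permutations, column permutations and transposition are isometries of $\cS$. So the conditional density of $Y$ is
\[
c\,e^{-2\ip{b}{y}/\sigma^2}1\{y\in\cK_l\},\qquad \cK_l=\{Bw:w\ge0,\ w_l=0\},
\]
with the same constant $c$ for every $l$.

Adding a multiple of $(\one_n,-\one_n)$ to $w$ does not change $Bw$. Hence, for $1\le i,j\le n$, a point $y\in\cK$ lies in $\cK_i$ exactly when its $i$th row sum is smallest, and in $\cK_{n+j}$ exactly when its $j$th column sum is smallest. Almost every point of $\cK$ therefore lies in exactly two of the sets $\cK_l$. Averaging over $l$ gives the stated density. \qed

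\subsection{Proof of Lemma~\ref{lem:met}}

(a) By Lemma~\ref{lem:law}, the density of $(Y,Y+\Delta)$ at $(y,y')\in\cK\times\cK$ is proportional to
\[
\exp\Big(-\frac{2\ip{b}{y}}{\sigma^2}-\frac{|y'-y+h^2b|^2}{2\sigma^2h^2}\Big)
\ \propto\
\exp\Big(-\frac{\ip{b}{y+y'}}{\sigma^2}-\frac{|y'-y|^2}{2\sigma^2h^2}\Big).
\]
This is symmetric in $y$ and $y'$. So $Y$ and $Y^+$ have the same law on the event that the move is accepted. On the complementary event they are equal.

\medskip\noindent
(b) Let $I=1\{y+\Delta\in\cK\}$. Since $\EE G=0$,
\[
\ip{x}{r(y)}=h\,\EE[\ip{x}{G}I]+h^2\ip{x}{b}\,\EE[1-I].
\]
The last term is nonnegative. For $x\ne0$, write $G=\zeta x+G'$ with $G'\perp x$. Then $\zeta$ is centered and independent of $G'$. For fixed $G'$, the indicator $I$ is nondecreasing in $\zeta$, because $\cK+\RR_+x\subseteq\cK$. Hence $\EE[\zeta I]\ge0$, and the first term is nonnegative too.

\medskip\noindent
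(c) Almost surely $Y$ lies in the interior of $\cK$ relative to $\cS$, so the move is accepted for all small $h$. Thus $\|Q\|_2=o(h)$ by dominated convergence. In particular, $\EE|\Delta+Q|^2=d\sigma^2h^2+o(h^2)$. By (a),
\[
0=\EE|Y^+|^2-\EE|Y|^2=2\EE\ip{Y}{r(Y)}-2h^2\EE\ip{b}{Y}+d\sigma^2h^2+o(h^2).
\]
The two middle terms cancel by Lemma~\ref{lem:law}. \qed

\subsection{Proof of Lemma~\ref{lem:switch}}

(a) The summands of $W$ are i.i.d., centered and uniformly bounded, and their covariance tends to that of $\gamma$. By the Lindeberg central limit theorem, $W$ converges in law to $\gamma$. Also $\EE|W|^2\to d\sigma^2$. The Skorokhod representation theorem gives versions that converge almost surely to some $Z\sim\gamma$. Since the second moments converge, these versions converge in $L^2$.

\medskip\noindent
(b) For $y\in\cK$ we have $\ip{y}{R}=\epsilon\ip{y}{U}$, and both $y$ and $U$ are nonnegative.

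\medskip\noindent
(c) The totals $\sum_kq_k(T)$ and $\sum_kq_k(0)$ have the same law and a bounded difference. That difference has mean zero, as one sees by truncating both totals at $M$ and letting $M\to\infty$. Each slot has $n$ units of offered service and $n(1-\epsilon)$ expected arrivals, so $\EE\sum_kU_k=n\epsilon T$.

We have $U_k\le T$. Also $q_k<T$ whenever $U_k>0$, because a queue loses at most one packet per slot. Therefore
\[
\EE|U|^2\le n\epsilon T^2=O(1),\qquad \EE\ip{q}{U}\le n\epsilon T^2=O(1).
\]
Since $\cK\subseteq\cS$, both $|q-Pq|$ and $\dist(Pq,\cK)$ are at most $\dist(q,\cK)$. With SSC, this shows that $\|R\|_2$ and $\|\dist(X,\cK)\|_2$ are $O(\epsilon)$, and that
\[
\EE|\ip{X}{R}|=\epsilon^2\,\EE|\ip{Pq}{U}|
\le\epsilon^2\big(\EE\ip{q}{U}+\|q-Pq\|_2\|U\|_2\big)=O(\epsilon^2).
\]
These bounds prove (c), because $\epsilon=o(h)$.

\medskip\noindent
(d) For every $M>0$,
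\[
\min(|X^+|^2,M)-\min(|X|^2,M)\le\big(|X^+|^2-|X|^2\big)\,1\{|X|^2\le M\}.
\]
The left side has mean zero. Expand the right side by \eqref{eq:Xstep}, and use that $W$ is centered and independent of $X$. This gives
\[
2h^2\,\EE\big[\ip{b}{X}\,1\{|X|^2\le M\}\big]\le2\EE|\ip{X}{R}|+\EE|X^+-X|^2=O(h^2),
\]
uniformly in $M$. Finally, $\ip{b}{X}=\frac{\epsilon}{n}\sum_kq_k\ge|X|/n$. Letting $M\to\infty$ proves (d). \qed

\end{document}
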